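\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pp}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat{l}}
\newcommand{\hu}{\widehat{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $r$-Hunter-Saxton equation and a comparison of actions]{The $r$-Hunter-Saxton equation, Singular Solutions and a Comparison of Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotter, Deasy and Pryer showed that piecewise linear functions driven by a finite dimensional Hamiltonian system solve the $r$-Hunter-Saxton equation weakly. We give a short proof of their theorem for every real $r>1$. The action of the finite dimensional system touches the action of the equation from below, so a critical point of the first is a critical point of the second. The argument needs no jump conditions, no explicit equations of motion and no integration by parts in space.
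\end{abstract}

\maketitle

\section{Introduction}

The Hunter-Saxton (HS) equation $(u_t+uu_x)_x=\frac12u_x^2$ was proposed in \cite{HS91} to describe orientation waves in liquid crystals. Among its solutions are piecewise linear functions whose corners move with the flow \cite{HZ94}, and these fit into the theory of weak solutions developed in \cite{BC05}. The equation also governs the geodesics of a right-invariant metric with energy $\frac12\int u_x^2\diff x$ \cite{KM03}.

Cotter, Deasy and Pryer \cite{CDP20} replaced this energy by
\begin{equation}
  l[u]=\frac1r\int_a^b|u_x|^r\diff x,\qquad u(a)=u(b)=0,
\end{equation}
and arrived at the $r$-Hunter-Saxton ($r$-HS) equation. After one integration in $x$ it reads
\begin{equation}\label{eq:rHS}
  w_t+(uw)_x=\frac1r|u_x|^r+c(t),\qquad w=|u_x|^{r-2}u_x .
\end{equation}
From an optimal control problem they derived a Hamiltonian system for the corners of a piecewise linear function $u$. Their main result \cite[Theorem 5.1]{CDP20} is that this $u$ is a weak solution of \eqref{eq:rHS}. As they explain, $u$ is too rough for the general theory of Clebsch variational principles \cite{CH09,GR11} to give the result.

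The proof in \cite{CDP20} is a verification. It starts from the jump conditions at the corners and from Hamilton's equations written out in terms of the slopes. The weak form is then split into moving cells and integrated by parts on each. The terms at the corners cancel, and an induction over the cells finishes the proof. For the related $r$-Camassa-Holm equation, Cotter, Holm and Pryer \cite{CHP23} organised the verification more efficiently, by differentiating the momentum paired with a primitive of the test function. Their argument adapts to \eqref{eq:rHS}, and it is the shortest earlier one that we know. It too starts from the jump conditions and the explicit equations, and it converts the jumps back into integrals cell by cell. On the real line, where $c=0$, Bauer, Lu and Maor \cite{BLM22} obtained piecewise linear solutions from an isometry with a subset of a flat space. Their solution formula does not cover the boundary value problem.

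In this paper we replace the verification by an inequality. Among all velocity fields that carry given points along given paths, the piecewise linear one has the least action. If we deform a field together with its corners, the action of the field therefore stays above the action of the corners. The two agree before the deformation, so their first variations agree. One of these vanishes by hypothesis, and the other is the weak form of \eqref{eq:rHS}. The only calculation is the first variation of $\int l[u]\diff t$, which is how the equation is derived in the first place.

The principle behind this is classical. Horizontal lifts of geodesics under a submersion are geodesics, in Riemannian \cite{ON67} and in Finsler geometry \cite{AD01}, and this is a standard way to view landmark matching \cite{You10}. The deformations that we use are those of Euler-Poincar\'e theory \cite{HMR98}, evaluated as inner variations \cite{GH96}. Our contribution is to observe that, in this form, the principle survives the loss of regularity and proves the theorem directly. None of these references is needed in the proof.

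The paper is laid out as follows. Section \ref{sec:rHS} gives the weak form and the first variation, Section \ref{sec:linear} gives the finite dimensional system and the inequality, and Section \ref{sec:weak} combines them to prove the theorem. Section \ref{sec:c} is a supplement, in which we establish a differentiability property that is assumed in \cite{CDP20}. We close with a summary in Section \ref{sec:outlook}.

\section{The $r$-Hunter-Saxton equation}
\label{sec:rHS}

In this section we recall the weak form of \eqref{eq:rHS} and obtain it as a first variation. Throughout, $r>1$ is real and $w=|u_x|^{r-2}u_x$, with $w=0$ where $u_x=0$.

\begin{definition}[Weak solution]
A function $u$ with $u(\cdot,t)\in W^{1,r}_0(a,b)$ is a weak solution of \eqref{eq:rHS} if, for some $c$ depending only on time,
\begin{equation}\label{eq:weak}
  \ddt\int_a^b w\phi\diff x-\int_a^b\Big(\frac1r|u_x|^r\phi+uw\phi_x\Big)\diff x
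  =c(t)\int_a^b\phi\diff x
\end{equation}
for every $\phi\in W^{1,r}_0(a,b)$.
\end{definition}

This is \cite[Definition 2.4]{CDP20}, with the time derivative outside the integral, as it is in the proof given there.

\begin{proposition}[First variation]\label{prop:variation}
Let $u$ be continuous on $[a,b]\times[0,T]$, uniformly Lipschitz in $x$, and zero at $x=a,b$. Take $\eta\in C_c^\infty(0,T)$ and $\phi\in W^{1,r}(a,b)$ with $\int_a^b\phi\diff x=0$, and set
\[
  \psi(x,t)=\eta(t)\int_a^x\phi(y)\diff y,\qquad z=\psi_t+u\psi_x .
\]
For small $|\eps|$, the relation
\begin{equation}\label{eq:ueps}
  u^\eps\big(x+\eps\psi(x,t),t\big)=u(x,t)+\eps z(x,t)
\end{equation}
defines $u^\eps(\cdot,t)\in W^{1,r}_0(a,b)$, and
\begin{equation}\label{eq:variation}
  \frac{\mathrm d}{\mathrm d\eps}\bigg|_{\eps=0}\int_0^T l[u^\eps]\diff t
  =\int_0^T\!\!\int_a^b\Big[\dot\eta\,w\phi+\eta\Big(\frac1r|u_x|^r\phi+uw\phi_x\Big)\Big]\diff x\diff t .
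\end{equation}
\end{proposition}

\begin{proof}
The function $\phi$ is continuous on $[a,b]$, and $\psi$ and $z$ vanish at $x=a,b$. Hence $z(\cdot,t)\in W^{1,r}_0(a,b)$, and $x\mapsto x+\eps\psi$ is an increasing $C^1$ diffeomorphism of $[a,b]$ for small $|\eps|$. This gives the first claim. Changing variables by this diffeomorphism,
\[
  l[u^\eps]=\frac1r\int_a^b\frac{|u_x+\eps z_x|^r}{(1+\eps\eta\phi)^{r-1}}\diff x,
  \qquad z_x=\dot\eta\phi+\eta\,(u_x\phi+u\phi_x).
\]
The $\eps$-derivative of the integrand is bounded by a constant times $1+|\phi_x|^r$, so we may differentiate under the integrals. At $\eps=0$ we obtain the integral of $wz_x-\frac{r-1}{r}|u_x|^r\eta\phi$. This is \eqref{eq:variation}, because $wu_x=|u_x|^r$.
\end{proof}

\section{Piecewise linear solutions}
\label{sec:linear}

In this section we state the finite dimensional system and the inequality on which the proof rests. Call $Q\in\mathbb R^n$ \emph{ordered} if $a=Q_0<Q_1<\dots<Q_n<Q_{n+1}=b$. Given such a $Q$ and $\hu\in\mathbb R^n$, put $\hu_0=\hu_{n+1}=0$. The value of $l$ on the piecewise linear interpolant of the points $(Q_i,\hu_i)$ is
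\begin{equation}
  \hl(\hu,Q)=\frac1r\sum_{i=0}^n\frac{|\hu_{i+1}-\hu_i|^r}{(Q_{i+1}-Q_i)^{r-1}},
\end{equation}
which is a $C^1$ function of $(\hu,Q)$.

\begin{definition}[Piecewise linear solution]\label{def:system}
Let $P,Q\in C^1([0,T];\mathbb R^n)$, with $Q(t)$ ordered, satisfy
\begin{equation}\label{eq:system}
  \dot Q=\hu,\qquad P=\pp{\hl}{\hu}(\hu,Q),\qquad \dot P=\pp{\hl}{Q}(\hu,Q).
\end{equation}
The associated piecewise linear solution $u(\cdot,t)$ is the interpolant of the points $(Q_i(t),\hu_i(t))$.
\end{definition}

Here $[0,T]$ stands for any compact time interval without collisions.

\begin{remark}[Relation to the original system]\label{rem:system}
The middle equation in \eqref{eq:system} is the one that defines $\hu=U(P,Q)$ in \cite{CDP20}, and the other two are Hamilton's equations for their Hamiltonian $H=P\cdot\hu-\hl$. To compare formulae, let $s_i$ be the slope of $u$ on $(Q_i,Q_{i+1})$, and put $w_i=|s_i|^{r-2}s_i$ and $e_i=\frac{r-1}{r}|s_i|^r$. The last two equations in \eqref{eq:system} become
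\begin{equation}\label{eq:explicit}
  P_i=w_{i-1}-w_i,\qquad \dot P_i=e_i-e_{i-1}.
\end{equation}
In the arXiv version of \cite[Theorem 4.8]{CDP20}, $\dot P_i$ is printed with the opposite sign. This is a misprint, and the closing lines of the proof of Theorem 5.1 there use the sign in \eqref{eq:explicit}. The sign is forced, since testing \eqref{eq:weak} inside each cell gives $\dot w_i+e_i=c$. Our proof of Theorem \ref{thm:main} does not use \eqref{eq:explicit}.
\end{remark}

\begin{lemma}[Interpolation lowers the energy]\label{lem:holder}
If $Q$ is ordered and $v\in W^{1,r}_0(a,b)$, then
\[
  l[v]\ \ge\ \hl\big((v(Q_1),\dots,v(Q_n)),Q\big).
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|v(Q_{i+1})-v(Q_i)|^r\le(Q_{i+1}-Q_i)^{r-1}\int_{Q_i}^{Q_{i+1}}|v_x|^r\diff x$ for $i=0,\dots,n$.
\end{proof}

\section{Weak solutions of the $r$-HS equation}
\label{sec:weak}

We can now prove the theorem of Cotter, Deasy and Pryer. The test functions need not vanish at the boundary.

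\begin{theorem}\label{thm:main}
Let $r>1$. Every piecewise linear solution $u$ satisfies \eqref{eq:weak} for all $\phi\in W^{1,r}(a,b)$, with
\begin{equation}\label{eq:c}
  c=\frac1{b-a}\Big(\ddt\int_a^b w\diff x-l[u]\Big).
\end{equation}
The identity holds in the sense of distributions in $t$, and pointwise at every time at which $\int_a^b w\diff x$ is differentiable.
\end{theorem}

In \cite{CDP20} the $w_i$, and hence $\int_a^b w\diff x$, are taken to be differentiable, so this contains the original statement. Proposition \ref{prop:c} shows that they are indeed differentiable at every time.

\begin{proof}
For $\phi=1$, equation \eqref{eq:weak} is the definition \eqref{eq:c} of $c$. By linearity we may therefore assume that $\int_a^b\phi\diff x=0$. Take $\eta$, $\psi$, $z$ and $u^\eps$ as in Proposition \ref{prop:variation}, and move the corners by the same diffeomorphism,
\[
  Q^\eps=Q+\eps Y,\qquad Y_i(t)=\psi(Q_i(t),t).
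\]
The points $Q^\eps$ remain ordered. Since $\dot Q_i=u(Q_i,t)$, we have $\dot Y_i=z(Q_i,t)$, and so $\dot Q_i^\eps=u^\eps(Q_i^\eps,t)$ by \eqref{eq:ueps}. Lemma \ref{lem:holder} now gives
\begin{equation}\label{eq:touch}
  \int_0^T l[u^\eps]\diff t\ \ge\ \int_0^T\hl(\dot Q^\eps,Q^\eps)\diff t
\end{equation}
for small $\eps$ of either sign, with equality at $\eps=0$. Both sides are differentiable at $\eps=0$, so their derivatives there are equal. By \eqref{eq:system}, the derivative of the right side is
\[
  \int_0^T\big(P\cdot\dot Y+\dot P\cdot Y\big)\diff t=\big[P\cdot Y\big]_0^T=0 .
\]
Hence \eqref{eq:variation} vanishes for every $\eta\in C_c^\infty(0,T)$, which is \eqref{eq:weak} in the sense of distributions. The two integrals on the left of \eqref{eq:weak} are continuous in $t$, because the corners and slopes are. For $\phi$ of mean zero, the first is therefore $C^1$, and \eqref{eq:weak} holds at every time.
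\end{proof}

\begin{remark}[Why the corners cause no difficulty]
At fixed $x$, the $\eps$-derivative of $u^\eps$ at $\eps=0$ is the usual constrained variation $\psi_t+u\psi_x-u_x\psi$. In general it jumps at the corners, so it does not lie in $W^{1,r}$. This is the obstruction pointed out in \cite[Section 5]{CDP20}. The comparison \eqref{eq:touch} avoids it, because we differentiate only the number $l[u^\eps]$ and never the function $u^\eps$.
\end{remark}

\section{The function $c(t)$}
\label{sec:c}

In this section we show that the derivative in \eqref{eq:c} always exists. Some argument is needed when $r\ne2$, since either $s\mapsto|s|^{r-2}s$ or its inverse then fails to be differentiable at $0$. We use the notation of Remark \ref{rem:system}, and read $|0|^{2-r}$ as $0$, $1$ or $\infty$ according as $r<2$, $r=2$ or $r>2$.

\begin{proposition}[Formula for $c$]\label{prop:c}
For every piecewise linear solution, the functions $w_i$ and $\int_a^b w\diff x$ are differentiable on $[0,T]$, and
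\begin{equation}\label{eq:cformula}
  c(t)=-\frac{(r-1)^2}{r}\,\frac{\int_a^b u_x^2\diff x}{\int_a^b|u_x|^{2-r}\diff x}.
\end{equation}
The quotient is taken to be $0$ if $u(\cdot,t)=0$ or if the denominator is infinite.
\end{proposition}

\begin{proof}
Let $h_i=Q_{i+1}-Q_i$, so that $\dot h_i=h_is_i$ and $\sum_{i=0}^nh_is_i=0$. Fix $t$, write $Df=(f(t+\tau)-f(t))/\tau$, and let $\tau\to0$. The quantities $h_i,s_i,w_i,e_i$ are evaluated at $t$ unless indicated otherwise. By \eqref{eq:explicit}, $w_0-w_i=P_1+\dots+P_i$ has derivative $e_i-e_0$. With $\kappa=Dw_0+e_0$, this says that
\[
  Dw_i=\kappa-e_i+o(1).
\]
Since $s_i$ is a strictly increasing function of $w_i$, we can write $Ds_i=\gamma_iDw_i$, where $\gamma_i>0$ is the slope of a chord of that function. If $Dw_i=0$, we use the chord between $w_i$ and $w_i+\tau$. By continuity of $w_i$, we have $\gamma_i\to|s_i|^{2-r}/(r-1)$ in $[0,\infty]$.

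Put $\mu_i=h_i(t+\tau)\gamma_i>0$. Applying $D$ to $\sum h_is_i=0$ gives $\sum\mu_iDw_i+\sum s_iDh_i=0$. A weighted mean of the errors $o(1)$ is again $o(1)$, so
\[
  \kappa=\frac{\sum_i(\mu_ie_i-s_iDh_i)}{\sum_i\mu_i}+o(1).
\]
Cells with $s_i=0$ contribute nothing to the numerator, and in particular $\kappa\to0$ if $u(\cdot,t)=0$. Otherwise the numerator tends to $(\frac1r-1)\sum h_is_i^2$ and the denominator to $\frac1{r-1}\sum h_i|s_i|^{2-r}\in(0,\infty]$. In both cases $\kappa$ tends to the right side of \eqref{eq:cformula}, which we call $k$. Thus $\dot w_i=k-e_i$ exists, and
\[
  \ddt\int_a^bw\diff x=\ddt\sum_ih_iw_i=\sum_ih_i\big(|s_i|^r+k-e_i\big)=l[u]+(b-a)k .
\]
Comparison with \eqref{eq:c} gives $c=k$.
\end{proof}

For $r=2$, formula \eqref{eq:cformula} reduces to the familiar value $c=-l[u]/(b-a)$.

\section{Summary and outlook}
\label{sec:outlook}

We have deduced the theorem of \cite{CDP20} from H\"older's inequality, a change of variables, and the fact that two differentiable functions which touch have the same derivative. The argument also explains the cancellations found in the earlier proofs. They occur because $\hl$ is the minimum of $l$ over all fields with prescribed values at the corners.

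The comparison \eqref{eq:touch} uses only this minimum property and the differentiability of $\hl$, and it does not depend on the shape of the minimiser. It may therefore be useful where the minimiser has no closed form, as for the $r$-Camassa-Holm equation of \cite{CHP23}, or for points in $\mathbb R^d$ moved by a $W^{1,r}$ field with $r>d$. In those problems the differentiability of $\hl$ would have to be proved, and we have not pursued this here.

\end{document}
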